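\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{{\cal E}}
\def\I{{\cal I}}
\def\R{{\cal R}}
\def\K{{\cal K}}
\def\W{{\cal W}}
\def\tr{{\rm tr}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\begin{document}
\title{Complete mass formulas and the first law for electrovac spacetimes with line singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider stationary axisymmetric Einstein-Maxwell fields with $N$ non-degenerate black holes and arbitrary Misner strings, Dirac strings and conical defects, finite or semi-infinite. The known global Smarr formula is one entry of the leading term of a $3\times3$ matrix identity between the data at the turning points. We prove that this identity is complete: up to three integration constants, the solutions fill an open subset of a $6N$-dimensional space of polynomials, so no further relation exists. We solve the identity in closed form, expressing the angular velocity, electric potential and surface gravity of every rod through one Hermitian matrix. From these expressions we prove the first law for all variations, including those of the NUT charge, the magnetic charge and the string tunings. With Misner or Dirac strings, the general law had previously been inferred from a scaling argument and checked on examples. We also obtain a uniqueness theorem for the dyonic Kerr-Newman-NUT solution.
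\end{abstract}

\section{Introduction}

The Smarr formula \cite{smarr} and the first law of black hole mechanics \cite{BCH} were established for one black hole with a regular exterior. When there are several black holes, or magnetic or NUT charges, the symmetry axis generally carries line singularities: struts, Dirac strings and Misner strings. Cl\'ement and Gal'tsov \cite{CG19}, building on \cite{tom,CG17}, showed that these defects can be treated like horizons. Each rod of the Weyl representation has a mass, an angular momentum, an electric charge and an area, related by a Smarr formula, and the rod masses add up to the total mass. The construction was later carried over to supergravity \cite{sugra}.

Two questions remained. The Smarr formulas supply one relation per rod. They do not determine the angular velocities, potentials and surface gravities, nor do they tell which other relations hold. The second question concerns the differential law. It has been verified on explicit families with struts \cite{struts} and with Misner strings \cite{CG19,nuts}. A general version, for dyons joined by finite Misner-Dirac strings, was obtained in \cite{CG23} by comparing the Smarr formula with Euler's identity. As observed by Han, Khuri, Weinstein and Xiong \cite{HKWX}, this comparison tests only uniform rescalings. These authors derive the law for all variations, and allow degenerate horizons. However, they exclude magnetic charges and Misner strings, and they assume estimates on the parameter dependence of the solutions which remain to be verified. We know of no general proof with Misner or Dirac strings.

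Here we answer both questions for non-degenerate horizons. We derive a matrix identity (\ref{main}) containing the global Smarr formula, show that it exhausts the relations between the rod data, and solve it in the form (\ref{closed}). The first law (\ref{law}) then follows by linear algebra. The total NUT and magnetic charges are arbitrary, and the semi-infinite strings need not be symmetric. Our assumptions concern one solution at a time; smooth dependence on the parameters is proved.

The method is to integrate a linear system along the boundary of the Weyl half-plane. It is due to Varzugin \cite{var} and to Neugebauer and Meinel \cite{NM}, and was developed in terms of vacuum rod structures in \cite{LT}. For electrovacuum without Misner strings, it is known to give algebraic relations between the black hole parameters \cite{VC} and rational axis potentials \cite{hennig}. The local solutions with rational axis potentials are the multi-solitons of \cite{RMM}. For Ricci-flat toric instantons, rod vectors and cone angles have recently been expressed through Hankel determinants \cite{ADN} and Pfaffians \cite{aks}, the latter work also giving a potential for the cone angles. What we add is the treatment of general line singularities, the completeness of the resulting relations, their solution (\ref{closed}), and the proof of the first law.

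\section{Rod structure}

We follow the conventions of \cite{CG19}. With $x^A=(t,\varphi)$, the metric is
\be
ds^2=G_{AB}dx^Adx^B+e^{2\nu}(d\rho^2+dz^2),\quad
G_{AB}dx^Adx^B=-F(dt-\omega d\varphi)^2+\frac{\rho^2}{F}d\varphi^2,
\ee
and the Maxwell potential has components $A=(v,A_\varphi)^T$. On the half-plane put $*dz=d\rho$, $*d\rho=-dz$ and
\be
\epsilon=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \I=\rho^{-1}G\epsilon\,* .
\ee
Since $G\epsilon G=-\rho^2\epsilon$, we have $\I^2=-1$. In Kinnersley's form \cite{kin}, the field equations for $G$ and $A$ state that there exist a column $\Psi=A+iB$ and a matrix $H$ such that
\be\label{kin}
d\Psi=(1+i\I)\,dA,\qquad dH=(1+i\I)\,dG+2\,d\Psi\,\Psi^\dagger .
\ee
The Ernst potentials are $\psi=\Psi_t=v+iu$ and $\E=-H_{tt}=F-|\psi|^2+i\chi$. The conformal factor follows from the quadrature
\be\label{nu}
2\,\partial\nu\,\partial\ln\rho=\partial^2\ln\rho+\tfrac14\tr(G^{-1}\partial G)^2+2\,\partial A^TG^{-1}\partial A ,
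\ee
which has this form in any complex conformal coordinate, for instance $\zeta=z+i\rho$.

We call a solution {\em admissible} if it is smooth for $\rho>0$ and has the following two properties.
\begin{itemize}
\item[(i)] There are finitely many turning points $z_1<z_2<\dots$ on the axis, at which $G=0$. Near $z_a$, the fields $G,\Psi,H$ are smooth functions of $x^2=r_a+z-z_a$ and $y^2=r_a-z+z_a$, where $r_a=|\zeta-z_a|$. Near all other axis points they are smooth functions of $\rho^2$ and $z$.
\item[(ii)] For $r=|\zeta|\to\infty$ one has $\E\to1$ and $\psi\to0$, with gradients $O(r^{-2})$.
\end{itemize}
Condition (i) describes non-degenerate horizons and weak line singularities, for which the local geometry is smooth and only the identification of $\varphi$, or the gauge, is singular. Ergoregions and closed timelike curves are allowed.

Because $\det G=-\rho^2$, the matrix $G$ has rank one on the rods between turning points. Near a turning point $\rho=xy$ and $G=x^2G_1+y^2G_2+\dots$, so $G_1$ and $G_2$ have rank one, different kernels and opposite signs. Horizons therefore alternate with strings. There are $2N$ turning points and rods $(z_j,z_{j+1})$, $j=0,\dots,2N$, the odd ones being the $N$ horizons. The upper semi-infinite rod will also be labelled $+$.

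On the axis, (\ref{kin}) gives $l^TdG=l^Td\Psi=l^TdH=0$ for $l\in\ker G$, so the rod direction is constant \cite{harmark}. We write it as $l=(\omega_j,1)^T$, with $\omega_j=\infty$ if $l\propto\partial_t$. For finite $\omega_j$ we have $F\ne0$ inside the rod, and the quantities
\be
\phi_j=\omega_j\psi+\Psi_\varphi,\qquad e^{2k_j}=|F|e^{2\nu}
\ee
are constant along it. On a string, $\omega_j$, $\re\phi_j$ and $k_j$ measure the Misner, Dirac and conical singularities. The values $\omega_+$, $\re\phi_+$ and $k_+$ are free integration constants, which we call the {\em tunings}.

We shall need the behaviour of $\nu$ at a turning point. In the coordinate $x+iy$ the conformal factor is $2r_ae^{2\nu}$. In the basis of the two adjacent rod vectors, $G_{11}$, $G_{22}$, $G_{12}$ are $x^2$, $y^2$, $x^2y^2$ times smooth functions of $(x^2,y^2)$, the first two non-vanishing. Also, $A_1$ and $A_2$ are constant up to multiples of $x^2$ and $y^2$. The double poles on the right of (\ref{nu}) then cancel and leave $O(r_a/\rho)$, while $|\partial\ln\rho|=\rho^{-1}\sqrt{r_a/2}$. Hence
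\be\label{corner}
r_ae^{2\nu}\ \text{ has a finite positive limit at the turning point.}
\ee

Let $[f]_j$ be the value of $f$ at the upper end of rod $j$ minus its value at the lower end, and let $L_j=z_{j+1}-z_j$. For the semi-infinite rods we keep the finite parts $L_0=z_1$ and $L_{2N}=-z_{2N}$. The rod variables of \cite{CG19} are
\begin{align}
&\Omega_j=\frac1{\omega_j},\qquad \Phi_j=-\Omega_j\re\phi_j,\qquad \kappa_j=\frac{e^{-k_j}}{|\omega_j|},\qquad {\cal A}_j=\frac{2\pi L_j}{\kappa_j},\label{int}\\
&Q_j=\frac{\omega_j}2[u]_j,\quad M_j=\frac{\omega_j}4[\chi]_j+\frac12[A_\varphi u]_j,\quad
J_j=\frac{\omega_j}2\Big(M_j-\Phi_jQ_j-\frac{L_j}2\Big).\label{ext}
\end{align}
The last relation is the Smarr formula for the rod. On a finite rod, $l^Td\Psi=l^TdH=0$ and $d(H+H^\dagger)=2d(G+iz\epsilon+\Psi\Psi^\dagger)$ turn (\ref{ext}) into
\be\label{stat}
Q_j=-\tfrac12[B_\varphi]_j,\qquad J_j=-\tfrac18[\im H_{\varphi\varphi}+2A_\varphi B_\varphi]_j .
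\ee
These expressions also cover $\omega_j=\infty$, as do $\Phi_j=-v-\Omega_jA_\varphi$ and the usual definition of $\kappa_j$ as the surface gravity of $\partial_t+\Omega_j\partial_\varphi$. We carry out the calculations with all $\omega_j$ finite, and remove this restriction in the Appendix.

\section{Mass formulas in presence of line singularities}

\subsection{The linear system}

The usual linear system for the Ernst equations is singular on ergosurfaces. We therefore start from a version of the system of Hauser-Ernst and Alekseev \cite{HE,alek}. For real $w$, put
\be
h=G+i(w-z)\epsilon,\qquad \mu^2=-\det h=\rho^2+(w-z)^2,\qquad \Theta=(1-i\I)\,dG,
\ee
so that $\Theta+\Theta^\dagger=2dh$. The unknowns $X\in\mathbb C^2$ and $Y\in\mathbb C$ obey
\be\label{lin}
h\,dX+\tfrac12\Theta X+Y\,d\bar\Psi=0,\qquad dY=X^Td\Psi .
\ee
In terms of $\hat X=(X,\,Y-\Psi^TX)$ this reads
\be\label{hat}
\hat h\,d\hat X=-\tfrac12\hat\Theta\hat X,\qquad
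\hat h=\begin{pmatrix}h+\bar\Psi\Psi^T&\bar\Psi\\ \Psi^T&1\end{pmatrix},\qquad
\hat\Theta=\begin{pmatrix}d\bar H&2d\bar\Psi\\0&0\end{pmatrix}.
\ee
As $d\hat\Theta=0$ and $\hat\Theta+\hat\Theta^\dagger=2d\hat h$, the integrability condition is $\hat\Theta^\dagger\wedge\hat h^{-1}\hat\Theta=0$. The upper block of $\hat h^{-1}$ is $h^{-1}$. Every column $\alpha$ of $(d\bar H,d\bar\Psi)$ satisfies $\I\alpha=i\alpha$, that is, $G\epsilon\alpha_\zeta=-\rho\alpha_\zeta$ and $G\epsilon\alpha_{\bar\zeta}=\rho\alpha_{\bar\zeta}$. Therefore
\be\label{hinv}
h^{-1}\alpha=i\epsilon\Big(\frac{\alpha_\zeta\, d\zeta}{w-\zeta}+\frac{\alpha_{\bar\zeta}\,d\bar\zeta}{w-\bar\zeta}\Big)=\frac i\mu\,\epsilon\Lambda\alpha,\qquad \Lambda=\frac{w-z-\rho\,*}{\mu}.
\ee
Each eigenspace of $G\epsilon$ is spanned by a real vector and $\epsilon$ is antisymmetric, so the integrability condition holds. By (i), the solutions of (\ref{lin}) are then single-valued and continuous on the closed half-plane with the point $(0,w)$ removed.

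Where $F\neq0$, choose a sign for $\mu$ and define
\be
c=-(hX)_t=F(X^t-\omega X^\varphi)+i(w-z)X^\varphi,\qquad g=-i\mu X^\varphi,
\ee
together with $\theta=-\bar\Theta_{tt}=d\E+2\bar\psi d\psi=dF-iF^2\rho^{-1}{*d\omega}$. If $\I\beta=-i\beta$, the first row of this condition gives $X^T\beta=F^{-1}(c+g\Lambda)\beta_t$. We apply this to $d\Psi$, and to the first column of $\bar\Theta$ in $d(hX)=\frac12\Theta^\dagger X-Yd\bar\Psi$. For $dg$ we use (\ref{hinv}), $\Theta=2dh-\Theta^\dagger$, $\Lambda dz=-d\mu$ and
\[
(dh\,X)_t=-\frac1{2F}\big[(c+g\Lambda)\theta+(c+g\Lambda^{-1})\bar\theta\,\big]-\frac g\mu\,dz .
\]
The result is a form of the Neugebauer-Kramer system \cite{NK}:
\be\label{NK}
dc=\frac{(c+g\Lambda)\theta}{2F}+Yd\bar\psi,\quad
dg=\frac{(g+c\Lambda)\bar\theta}{2F}-Y\Lambda d\bar\psi,\quad
dY=\frac{(c+g\Lambda)d\psi}{F}.
\ee

Equip $\mathbb C^3$ with the indefinite Hermitian form
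\be
V^*W=\tfrac12(\bar V_1W_3+\bar V_3W_1)+\bar V_2W_2 .
\ee
The Ernst vector $\xi=(1,\psi,\E)^T$ has norm $\xi^*\xi=F$ and tends to $e=(1,0,1)^T$ at infinity. We denote the corresponding reflections by
\be
\Sigma_\xi=1-2\xi\xi^*/F,\qquad \Sigma=1-2ee^* .
\ee
Define $V\in\mathbb C^3$ by $c+g=FV_1$, $Y=\psi V_1-V_2$ and $g=\xi^*V$. If $\Lambda$ is replaced by $1$, equations (\ref{NK}) say that $V$ is constant. They are also invariant under $(g,\Lambda)\to(-g,-\Lambda)$, which is the change of sign of $\mu$ and acts as $V\to\Sigma_\xi V$. Being affine in $\Lambda$, they must read
\be\label{V}
dV=\tfrac12(1-\Lambda)\,d\Sigma_\xi\;\Sigma_\xi V .
\ee

\subsection{Matrix Smarr formula}

On the axis choose $\mu=w-z$. Then $\Lambda=1$, so $V$ is constant on any part of a rod that avoids $w$, and
\be\label{Vaxis}
V_1=X^t-\omega_jX^\varphi,\qquad V_2=\psi V_1-Y,\qquad \xi^*V=-i(w-z)X^\varphi .
\ee
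Let $\xi_a$ be the Ernst vector at the turning point $z_a$; it is null. Let
\be
\gamma_a=\omega_{a-1}-\omega_a\neq0 .
\ee
Since $X$ and $Y$ are continuous, (\ref{Vaxis}) shows that $V$ jumps by $\gamma_aX^\varphi\xi_a$ when $z_a$ is crossed upwards. In other words, it is multiplied by
\be
T_a(w)=1+\frac{i\gamma_a\,\xi_a\xi_a^*}{w-z_a},
\ee
a matrix which preserves the Hermitian form.

Now take $w$ inside rod $j$, and join the two sides of $(0,w)$ by a semicircle centred there. The operator $\Lambda$ is a rotation. By (\ref{V}), the transport of $V$ along the semicircle thus tends to the identity as the radius goes to zero. By (ii), the same holds as the radius goes to infinity. In both cases, a continuous $\mu$ that starts as $w-z$ arrives as $z-w$. Returning to $\mu=w-z$ produces the factor $\Sigma_{\xi(0,w)}$ for the small semicircle and $\Sigma$ for the large one. Single-valuedness around the whole boundary gives {\em the matrix Smarr formula}
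\be\label{main}
\R_j(w)\equiv T_j\cdots T_1\,\Sigma\,T_{2N}\cdots T_{j+1}=\Sigma_{\xi(0,w)},\qquad w\ \text{in rod } j .
\ee
The tunings do not appear in it.

For $j=2N$ this says $T_{2N}\cdots T_1=\Sigma_\xi\Sigma$, so the Ernst potentials are rational on the upper axis. Define the mass $m$, NUT charge $n$, electric and magnetic charges $q,p$ and angular momentum $J$ by
\be
\frac{1-\E}{1+\E}=\frac{m+in}z+\frac{m_1-iJ}{z^2}+\dots,\qquad \psi=\frac{-q+ip}z+\dots,
\ee
with $m_1$ real. The terms of order $1/w$ give $\sum_a\gamma_a\xi_a\xi_a^\dagger=-2i(be^\dagger-eb^\dagger)$, where $b=(m+in,\,-q+ip,\,-m-in)^T$. In components,
\be\label{first}
\begin{gathered}
\sum_a\gamma_a\E_a=4im,\qquad \sum_a\gamma_a=-\sum_a\gamma_a|\E_a|^2=4n,\\
\sum_a\gamma_a\psi_a=\sum_a\gamma_a\psi_a\bar\E_a=2(p+iq).
\end{gathered}
\ee
Summation by parts in (\ref{ext}) gives $\sum_jM_j=\frac14\sum_a\gamma_a\chi_a$. The imaginary part of the first relation is therefore $m=\sum_jM_j$, the global Smarr formula of \cite{CG19}. The other relations are the analogues for the remaining sigma-model charges, which were used for regular black holes in \cite{heusler}.

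At the next order, the $(1,3)$ entry $-(|\psi|^2+i\chi)/F$ of $\Sigma_\xi\Sigma$ yields
\be\label{J}
J=-\frac14\sum_a\gamma_az_a+\frac14\sum_{a>b}\gamma_a\gamma_b\,\im(\xi_a^*\xi_b),
\ee
which is finite and the same for all tunings. The higher orders give all further axis moments.

Eliminating the right-hand side of (\ref{main}) leaves a condition on the $10N$ real numbers $(z_a,\gamma_a,\chi_a,v_a,u_a)$ alone:
\be\label{inv}
\big(T_{2N}(w)\cdots T_1(w)\,\Sigma\big)^2=1\qquad\text{for all }w .
\ee
Consider any data satisfying it, with $\xi_a$ null and $\gamma_a\ne0$. Then $(1-\R_{2N})/2$ is a self-adjoint rational projector that tends to $ee^*$, so it has rank one. Its image is spanned by a unique polynomial vector $P(w)$ with coprime components and leading coefficient $e$. Thus
\be\label{P}
\R_{2N}=1-2PP^*/R,\qquad R=P^*P,
\ee
where conjugation acts on the coefficients. The matrix $PP^*$ vanishes for no complex $w$, so the poles of $\R_{2N}$ are the zeros of $R$, with multiplicity. The product (\ref{main}) has a simple pole at each $z_a$, since the other factors are invertible there. Hence
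\be\label{R}
R(w)=\prod_{a=1}^{2N}(w-z_a),\qquad P(w)=e\,w^N+\dots
\ee
For a solution, $\xi(0,z)\propto P(z)$ on the upper axis.

The polynomials $P=e\,w^N+\dots$ for which $P^*P$ has distinct real roots form an open set ${\cal P}_N\subset\mathbb C^{3N}$. In the Appendix we prove the following converse. {\em The admissible solutions with $N$ horizons and given tunings correspond one-to-one to the points of a non-empty open set ${\cal U}_N\subset{\cal P}_N$, and their rod data depend smoothly on $P$.}

As the unique solution of the linear equations $\R_{2N}P=-P$ with leading term $e\,w^N$, the polynomial $P$ depends continuously on the data. We show next that it determines them. It follows that any data obeying (\ref{inv}) and close to those of an admissible solution belong to an admissible solution. So (\ref{inv}) {\em is a complete set of mass formulas}: it leaves exactly $6N$ free parameters, including the origin of $z$.

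\subsection{Closed formulas for the rod parameters}

Let $\Pi$ be the $3\times2N$ matrix with columns $\pi_a=P(z_a)$, and define the Hermitian matrix
\be\label{K}
K_{ab}=\frac{\pi_a^*\pi_b}{i(z_b-z_a)}\quad(a\ne b),\qquad K_{aa}=\im\pi_a^*P'(z_a).
\ee
It comes from the kernel $\K(w',w)=P^*(w')P(w)/[i(w-w')]$. Indeed, $\K(z_a,w)$ is a polynomial in $w$ of degree less than $N$, and
\be\label{KK}
\K(z_a,w)\big|_{w=z_b}=K_{ab}-\tfrac i2R'(z_a)\,\delta_{ab}.
\ee

We descend the axis, starting from $P_{2N}=P$. Suppose that $\R_a=1-2P_aP_a^*/R$, with $P_a$ polynomial and $P_a^*P_a=R$. Let $\K_a$ be the kernel of $P_a$, and put
\be
\tilde\pi_a=P_a(z_a),\qquad \lambda=\tilde\pi_a^*P_a'(z_a)=\tfrac12R'(z_a)+i\Delta_a .
\ee
By (\ref{main}), $T_a^{-1}\R_a$ is regular at $z_a$. The residue of $\R_a$ therefore has image $\xi_a$, so $\gamma_a\xi_a\xi_a^*=C\tilde\pi_a\tilde\pi_a^*$ for some real $C$. The residue of $T_a^{-1}\R_a$ is $-[iC+2(1-iC\lambda)/R'(z_a)]\,\tilde\pi_a\tilde\pi_a^*$, and its vanishing gives $C\Delta_a=-1$. Thus $\Delta_a\neq0$, and
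\be\label{step}
\gamma_a\xi_a\xi_a^\dagger=-\frac{\tilde\pi_a\tilde\pi_a^\dagger}{\Delta_a},\qquad
P_{a-1}\equiv T_a^{-1}P_a=P_a-\frac{\tilde\pi_a}{\Delta_a}\,\K_a(z_a,w).
\ee
Since $\R_{a-1}=T_a^{-1}\R_aT_a$, the induction continues with the polynomial $P_{a-1}$.

On rod $j$, (\ref{main}) gives $\xi\propto P_j$, and hence $F=R/|(P_j)_1|^2$. From (\ref{step}),
\be\label{flip}
P_{a-1}(z_a)=\frac{iR'(z_a)}{2\Delta_a}\,P_a(z_a).
\ee
Comparing the limits of $|F|/r_a$ on the two sides of $z_a$, and using (\ref{corner}), we find
\be\label{jump}
e^{k_{a-1}-k_a}=|2\Delta_a/R'(z_a)| .
\ee

Substituting (\ref{step}) into the kernel gives
\be
\K_{a-1}(w',w)=\K_a(w',w)-\overline{\K_a(z_a,w')}\,\K_a(z_a,w)/\Delta_a .
\ee
By (\ref{KK}), the descent is therefore Gaussian elimination of $K$, beginning with the last row (an instance of the Schur algorithm \cite{KS}). Accordingly
\be\label{LDU}
K=U^\dagger\Delta U,\qquad \Pi=\tilde\Pi U,
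\ee
where $\Delta={\rm diag}(\Delta_a)$, $\tilde\Pi$ has columns $\tilde\pi_a$, and $U$ is lower triangular with unit diagonal.

Let $K_{(j)}$ and $\Pi_{(j)}$ be the submatrices with indices $a>j$. They factorize in the same way, so
\be
\Gamma_j\equiv-\Pi_{(j)}K_{(j)}^{-1}\Pi_{(j)}^\dagger=\sum_{a>j}\gamma_a\xi_a\xi_a^\dagger .
\ee
Continuity of $\Psi$ gives $\phi_{a-1}-\phi_a=\gamma_a\psi_a$. We conclude that {\em for every rod}
\be\label{closed}
\omega_j=\omega_++(\Gamma_j)_{11},\quad \phi_j=\phi_++(\Gamma_j)_{21},\quad
e^{k_j-k_+}=|\det K_{(j)}|\prod_{a>j}\frac2{|R'(z_a)|} .
\ee
The Ernst potentials at the turning points are read off from $\Gamma_{a-1}-\Gamma_a=\gamma_a\xi_a\xi_a^\dagger$. All the variables (\ref{int}), (\ref{ext}) are now explicit functions of the unconstrained polynomial $P$ and the tunings.

\subsection{The first law}

Let $\delta$ be the exterior derivative on the space of solutions, and put
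\be
\vartheta_a=\im\xi_a^*\delta\xi_a=\tfrac12\delta\chi_a+v_a\delta u_a-u_a\delta v_a ,
\ee
with $\vartheta=0$ at infinity. In this subsection we multiply $\pi_a$ and $\tilde\pi_a$, as well as row and column $a$ of $K$, by $|2/R'(z_a)|^{1/2}$. The factorization (\ref{LDU}) and the first relation (\ref{step}) keep their form, while (\ref{jump}) becomes $|\Delta_a|=e^{k_{a-1}-k_a}$.

Let $Z={\rm diag}(z_a)$, $E={\rm diag}({\rm sgn}\,R'(z_a))$ and $S=EK$. Then
\be\label{three}
\Pi^*\Pi=i(KZ-ZK),\qquad S^2=-1,\qquad \Pi S=-i\Sigma\Pi .
\ee
The first relation is the definition of $K$. For the second, (\ref{KK}) shows that $K-iE$ has rank at most $N$, because its rows come from polynomials of degree less than $N$. The same then holds for its adjoint $K+iE$. So the eigenspaces of $S$ for $\pm i$ both have dimension $N$. For the third, apply
\[
\frac{PP^*}{R}=ee^*+\sum_a\frac{P(z_a)P^*(z_a)}{R'(z_a)(w-z_a)}
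\]
to $P(w)$, set $w=z_b$ and use (\ref{KK}). In particular $|\det K|=1$, so $k_0=k_+$.

We now evaluate in two ways the one-form
\be
\Xi=\re\tr(ZK^{-1}\delta K)+\im\tr(K^{-1}\Pi^*\delta\Pi).
\ee
First we use (\ref{LDU}). The matrix $\hat Z=UZU^{-1}$ is lower triangular with diagonal $Z$, and $\delta U\,U^{-1}$ is strictly lower triangular, so their product is traceless. Moreover $\tilde\Pi^*\tilde\Pi=i(\Delta\hat Z-\hat Z^\dagger\Delta)$. With $\tau=\tr(\Delta^{-1}\hat Z^\dagger\Delta\,\delta U\,U^{-1})$, we get
\[
\tr(ZK^{-1}\delta K)=\sum_az_a\,\delta\ln|\Delta_a|+\bar\tau,\qquad
\tr(K^{-1}\Pi^*\delta\Pi)=\sum_a\frac{\tilde\pi_a^*\delta\tilde\pi_a}{\Delta_a}-i\tau .
\]
The terms in $\tau$ cancel in $\Xi$. As $\xi_a$ is null, (\ref{step}) gives $\im(\tilde\pi_a^*\delta\tilde\pi_a)/\Delta_a=-\gamma_a\vartheta_a$. After a summation by parts,
\[
\Xi=\sum_jL_j\,\delta k_j-\sum_a\gamma_a\vartheta_a .
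\]

Next we use (\ref{three}), which implies
\[
K^{-1}=-SE,\quad SE\,\Pi^*=iE\,\Pi^*\Sigma,\quad [Z,S]=iE\,\Pi^*\Pi,\quad \Pi\,\delta S=-i\Sigma\,\delta\Pi-\delta\Pi\,S .
\]
Put $\Upsilon=\tr(E\,\Pi^*\Sigma\,\delta\Pi)$. Then $\tr(K^{-1}\Pi^*\delta\Pi)=-i\Upsilon$. Since $S$ anticommutes with $\delta S$,
\[
\tr(ZK^{-1}\delta K)=-\tfrac12\tr([Z,S]\,\delta S)=-\tfrac i2\tr(E\,\Pi^*\Pi\,\delta S)=-\Upsilon .
\]
Therefore $\Xi=-2\re\Upsilon=-\delta\,\tr(E\,\Pi^*\Sigma\Pi)$. But $\tr(E\,\Pi^*\Sigma\Pi)=\tr([Z,S]S)=0$. We have proved
\be\label{GD}
\sum_{j=0}^{2N}L_j\,\delta k_j=\sum_{a=1}^{2N}\gamma_a\Big(\tfrac12\delta\chi_a+v_a\delta u_a-u_a\delta v_a\Big).
\ee

It remains to rewrite (\ref{GD}) in terms of the rod charges. For $\omega_j\ne0$ define
\be\label{W}
\W_j=\frac{\kappa_j}{8\pi}\,\delta{\cal A}_j+\Omega_j\,\delta J_j+\Phi_j\,\delta Q_j .
\ee
We drop the index for a moment. At both ends of the rod $A_\varphi=-\omega(v+\Phi)$. Hence $M-\Phi Q=\omega\eta$ and $J=\omega^2\eta/2-\omega L/4$, where $\eta=\frac14[\chi-2uv]-\Phi[u]$. Using $\kappa\,\delta{\cal A}/2\pi=\delta L+L\,\delta k+L\,\delta\omega/\omega$, we obtain
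\begin{align}
\W&=\delta M+\tfrac14L\,\delta k-Q\,\delta\Phi-\tfrac12\omega\,\delta\eta\nonumber\\
&=\delta M+\tfrac14\big(L\,\delta k-\omega[\vartheta]\big)-\tfrac12[A_\varphi\delta u].\label{W2}
\end{align}
The last expression is regular at $\omega=0$ and defines $\W$ there. In the sum over rods, its middle term vanishes by (\ref{GD}) and its last term telescopes to zero. Thus {\em all variations of admissible solutions with $N$ horizons obey the first law}
\be\label{law}
\delta m=\sum_{j=0}^{2N}\W_j .
\ee
This includes variations of $n$, $p$ and the three tunings. By the Appendix, it also includes non-rotating horizons.

Along a family in which string $j$ has $\omega_j\equiv0$, the potential $A_\varphi$ is constant on that string, and (\ref{W2}) reduces to
\be\label{strut}
\W_j=-L_je^{k_j}\,\delta\Big(\frac{e^{-k_j}-1}4\Big)+\frac12[u]_j\,\delta A_\varphi .
\ee
The first term is minus the thermodynamic length times the variation of the strut force. The second is the contribution of the Dirac string. When the two semi-infinite rods are regular, (\ref{law}) with (\ref{W}) or (\ref{strut}) gives both forms of the law proposed in \cite{CG23}. If in addition $\omega_j=A_\varphi=0$ on all strings, it is the law of \cite{HKWX}.

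Cutting off the semi-infinite strings at $|z|=\ell$ would add only $\frac12\ell\,\delta k_+$ to the sum in (\ref{law}). At fixed $k_+$, the divergent angular momentum of asymmetric Misner strings \cite{CG19} thus cancels against their area terms. Note also that the separate terms of (\ref{law}) are not invariant under electric-magnetic duality \cite{CG23}, whereas every term of the equivalent relation (\ref{GD}) is invariant under $\psi\to e^{i\alpha}\psi$.

\subsection{Dyonic Kerr-Newman-NUT}

For $N=1$, after a shift of $z$, every $P$ has the form
\be
P=(w+ia)\,e+b=\big(w+m+i(a+n),\ -q+ip,\ w-m+i(a-n)\big)^T
\ee
with a real parameter $a$. These are the axis data of the dyonic Kerr-Newman-NUT solution. Hence {\em up to the tunings, this is the only admissible solution with one horizon}. The argument extends the constructive uniqueness proof for Kerr-Newman \cite{meinel} to solutions with Misner strings, and uses no causality condition.

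Here $R=w^2-\sigma^2$ with $\sigma^2=m^2+n^2-q^2-p^2-a^2$, and $K_{22}=-a$. Take $\omega_+=-2(n+s)$, $\re\phi_+=-p$ and $k_+=0$, where $s$ measures the asymmetry of the Misner strings. With $r_H=m+\sigma$, (\ref{closed}) gives $e^{k_1}=|a|/\sigma$ and
\be
\Omega_1=\frac a{\cal N},\qquad \Phi_1=\frac{qr_H-np}{\cal N},\qquad \kappa_1=\frac\sigma{|{\cal N}|},\qquad {\cal N}=r_H^2+a^2+n^2-2as .
\ee
For $s=0$, these values of $\Omega_1$ and $\Phi_1$ agree with \cite{CG19}.

At the north and south poles, $\xi\propto(\sigma\pm ia)e+b$ and $\gamma=\pm[r_H^2+(n\pm a)^2]/a$. Formula (\ref{J}) then gives $J=am$. The right-hand side of (\ref{GD}) is $2(\sigma\,\delta a-a\,\delta\sigma)/a$, which indeed equals $2\sigma\,\delta k_1$.

\subsection{Two black holes}

For two arbitrary NUTty dyons, take $k_+=0$. The conical parameter of the string joining them is
\be
e^{k_2}=4\,\frac{\big|K_{33}K_{44}-|K_{34}|^2\big|}{|R'(z_3)R'(z_4)|},
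\ee
and its Misner and Dirac strengths follow from the same $2\times2$ block. As a check, two Schwarzschild black holes have $P=\big((w-z_1)(w-z_3),\,0,\,(w-z_2)(w-z_4)\big)^T$. Writing $z_{ab}=z_a-z_b$, we find $K_{33}=K_{44}=0$ and $|K_{34}|=\frac12z_{32}z_{41}z_{43}$. This gives the Bach-Weyl value $e^{k_2}=z_{32}z_{41}/(z_{31}z_{42})$.

\section{Summary and outlook}

The global Smarr formula for electrovac spacetimes with line singularities is one component of the matrix identity (\ref{main}). This identity contains all the relations between the turning point data. Its solutions are labelled by a polynomial vector, in terms of which all rod variables are explicit. The first law then reduces to the algebraic relation (\ref{GD}), and holds for any number of horizons and any Misner, Dirac or conical strengths.

Our class does not contain degenerate horizons, which are covered in \cite{HKWX} for electric black holes with struts. They should correspond to double roots of $R$. We have also assumed the smoothness (i), rather than deduced it from weaker boundary conditions. The set ${\cal U}_N$ is characterized below by the non-vanishing of a determinant, and it would be useful to translate this into inequalities between the charges. Finally, Sections 3.3 and 3.4 use little more than the linear algebra of a Hermitian form, so similar results may hold in the supergravity models of \cite{sugra}.

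\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix. The space of admissible solutions}

\paragraph{Construction.}
We solve a finite-dimensional version of the Hilbert problem of \cite{HE}, in a form which controls the fields on the axis and on the ergosurfaces. Fix $P\in{\cal P}_N$ and a point $(\rho,z)$ with $\rho\ge0$. Consider the vector functions
\be\label{f}
f={\bf a}(w)+\sum_b\frac{r_b\,\beta(z_b)P(z_b)}{R'(z_b)(w-z_b)}+\mu\,\frac{\beta(w)P(w)}{R(w)}\qquad\text{with}\qquad P^*f=\mu\beta,
\ee
where ${\bf a}$ is a vector polynomial of degree at most one and $\beta$ is a scalar polynomial of degree at most $N$. The condition in (\ref{f}) says that the $\mu$-independent part is orthogonal to $P$. It amounts to $N+2$ linear equations. For $r_b\neq0$, $f$ is regular at $(w,\mu)=(z_b,-r_b)$.

On the branch $\mu\sim w-z$, expand $f={\bf u}w+{\bf v}+O(1/w)$. Prescribing ${\bf u}$, ${\bf v}_1$ and ${\bf v}_2$ gives a linear system of $N+7$ equations for $N+7$ unknowns. Its determinant $D(\rho,z;P)$ is a polynomial in $z$ and the $r_b$. We set
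\be
{\cal U}_N=\{P\in{\cal P}_N:\ D\ne0\text{ on the closed half-plane}\}.
\ee

If ${\bf u}=0$, the two highest coefficients of the orthogonality condition give $\deg\beta<N$ and ${\bf a}=({\bf v}_1-\beta_{N-1},\,{\bf v}_2,\,\beta_{N-1}-{\bf v}_1)^T$, where $\beta_{N-1}$ is the coefficient of $w^{N-1}$. What remains is
\be
\sum_b\frac{r_b\,\beta(z_b)\,P^*(w)P(z_b)}{R'(z_b)(w-z_b)}+P^*(w)\,{\bf a}=0 .
\ee
With all $r_b$ replaced by $r$, the sum equals $r\beta(w)$. So the matrix acting on $\beta$ is $r+O(1)$, with bounded gradient. Hence $D\neq0$ for large $r$, locally uniformly in $P$, and ${\cal U}_N$ is open. Moreover $\beta=O(1/r)$ and $d\beta=O(r^{-2})$.

We shall use twice the fact that {\em the determinant of three functions (\ref{f}) is $\mu$ times a polynomial in $w$}. Their $\mu$-independent parts lie in the plane $P^\perp$ and their other parts are parallel to $P$. So the determinant is $\mu$ times a rational function, with poles at most at the $z_b$. If $r_b\ne0$, regularity at $(z_b,-r_b)$ excludes the pole. If $r_b=0$, the $\mu$-independent parts are regular at $z_b$ and lie, together with $P(z_b)$, in the plane $P(z_b)^\perp$. This cancels the simple zero of $R$.

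Where $D\ne0$, let $f$ now denote the matrix whose columns are the solutions normalized by
\be\label{norm}
f=\begin{pmatrix}1&0&0\\0&0&-1\\-\bar\E&-2iw+O(1)&2\bar\psi\end{pmatrix}+O(1/w).
\ee
This defines $\E$ and $\psi$, which satisfy (ii) by the estimates on $\beta$. It also gives $\det f=-2i\mu$.

For $\rho>0$ put $\hat h=f^*f$ and $\hat\Theta=2f^*df$, treating $w$ and $\mu$ as real. By orthogonality these are rational functions of $w$ alone. They are regular at the $z_b$, hence polynomial. By (\ref{norm}), $\hat h$ has the form (\ref{hat}), with $h$ Hermitian and $h-iw\epsilon$ independent of $w$. The relation $\det\hat h=-\mu^2$ then gives $h=G+i(w-z)\epsilon$, with $G$ real symmetric and $\det G=-\rho^2$. Again by (\ref{norm}), $\hat\Theta$ is independent of $w$, its third row vanishes, and $\hat\Theta_{11}=-d\bar\E$. It is closed, because $d\hat\Theta=2df^*\wedge df=O(1/w)$. As $\hat\Theta+\hat\Theta^\dagger=2d\hat h$, it has the form (\ref{hat}), where $d\bar H=\Theta+2d\bar\Psi\,\Psi^T$ and $\Theta+\Theta^\dagger=2dh$.

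The rational function $\hat h^{-1}\hat\Theta_\zeta=2f^{-1}\partial_\zeta f$ is $O(1/\mu)$ near $w=\bar\zeta$, so it has no pole there. The same holds with $\zeta$ and $\bar\zeta$ exchanged. Decomposing into eigenvectors of $G\epsilon$, as in (\ref{hinv}), we find $\I\alpha=i\alpha$ for all columns of $(\Theta,d\bar\Psi)$. The trace identity $\tr(h^{-1}\Theta)=2\,d\ln\det f$ then gives $\tr(\epsilon\Theta)=2i\,dz$. So $\re\Theta$ is symmetric, and therefore equal to $dG$. Thus the field equations (\ref{kin}) hold, and $f^{-1}$ solves (\ref{hat}).

The coefficients of $f$ are rational in $z$ and the $r_b$, with denominator $D$. This gives the smoothness required in (i), jointly with smoothness in $P$. At the point $(0,z_b)$, the columns of $f$ have limits in $P(z_b)^\perp$ as $w\to z_b$. The Hermitian form has rank one on this plane, so $\hat h(z_b)$ has rank one and $G=0$. On the upper rod, $r_b=z-z_b$, so for $\mu=w-z$ the matrix $f$ has no poles and the remainder in (\ref{norm}) vanishes. Setting $w=z$ in $P^*f=\mu\beta$ then gives $\xi(0,z)\propto P(z)$. Every $P\in{\cal U}_N$ therefore defines an admissible solution with axis data $P$.

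\paragraph{Every admissible solution is obtained.}
Take an admissible solution with axis data $P$. For $\rho>0$ it is real analytic, by ellipticity. Near the far upper axis its Ernst potentials solve an elliptic system in $\mathbb R^3$, so they are analytic there too, and their axis values fix their expansions in $\rho^2$ \cite{HE}. After adjusting the integration constants, the solution thus agrees there with the one just constructed. In particular, it is determined by $P$ and the tunings. We must show that $D$ vanishes nowhere.

Fix a real $w>z_{2N}$. In the region of agreement, $f^{-1}$ equals a fundamental solution ${\cal X}$ of (\ref{hat}) for the given spacetime. The identity $Df=D{\cal X}^{-1}$ extends by analyticity to all $\rho>0$. Now ${\cal X}$ is continuous and invertible on the closed half-plane minus $(0,w)$. So $f(w)$, defined on the dense set $D\ne0$, is bounded near every point other than $(0,w)$. Finitely many values of $w$ determine $\beta=P^*f/\mu$, and then ${\bf a}$, so these are locally bounded as well. Passing to limits, we see that the three problems (\ref{norm}) have solutions at every point of the closed half-plane.

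Let $f_0$ solve the homogeneous problem at some point, and replace any column of $f$ by $f_0$. The resulting determinant is $O(1)$ at large $w$, and it is $\mu$ times a polynomial, so it vanishes. Since $\det f=-2i\mu$, Cramer's rule gives $f_0=0$. Hence $D\ne0$ and $P\in{\cal U}_N$.

\paragraph{Non-rotating rods.}
Suppose that some $\omega_j$ is infinite. The system (\ref{lin}) is covariant under unimodular changes of the Killing basis. We can therefore replace $\partial_t$ by a Killing vector that is not a rod direction, and transport the corresponding $V'$ along the axis with matrices $T_a'$. On a rod where both are defined, $V$ and $V'$ are related by a matrix independent of $z$. By (\ref{Vaxis}), this matrix and its inverse are rational in $w$ with poles at most at $w=z$, so both are polynomial. The transport of $V$ between two rods with finite $\omega$ is therefore still rational. It has a simple pole at each turning point crossed, and is regular and invertible elsewhere. This is all that was used to obtain (\ref{P}) and (\ref{R}), so the classification includes such solutions. In particular, ${\cal U}_N$ contains the Israel-Khan solutions \cite{IK} and is not empty.

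Finally, the solutions with all $\omega_j$ finite are dense in ${\cal U}_N$. Suppose that $\omega_a,\dots,\omega_{2N}$ are finite, which is an open condition, and that $\omega_{a-1}=\infty$. The descent (\ref{step}) still defines $P_a$ and $\Delta_a$. Near $z_a$, both $G_{tt}$ and $G_{t\varphi}$ are divisible by $x^2$, and $G_{tt}/x^2\ne0$. So $\omega$ is smooth there, and $\im\theta_z=F^2\rho^{-1}\partial_\rho\omega$ tends to zero. As $\theta=2\xi^*d\xi$, this means that $\Delta_a=0$.

Now add the constant vector $(e^{i\alpha}-1)P_a(z_a)$ to $P_a$, with $\alpha$ small and real. The point $z_a$ remains a root, while $\lambda=R'(z_a)/2$ is multiplied by $e^{-i\alpha}$, so $\Delta_a$ becomes non-zero. Each preceding step $P_b\to P_{b-1}$ is an involution, because by (\ref{flip}) it replaces $\Delta_b$ by $-R'(z_b)^2/(4\Delta_b)$ and reverses the sign of $\tilde\pi_b\tilde\pi_b^*/\Delta_b$. Our change of $P_a$ therefore comes from a small change of $P$, after which $\omega_{a-1}$ must be finite. Repeating this down the axis proves density.

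The one-forms $\W_j$ are smooth on the whole space of solutions. This follows from (\ref{W}) and (\ref{stat}) where $\omega_j\ne0$, and from (\ref{W2}) where $\omega_j\neq\infty$. By continuity, (\ref{law}) holds for every admissible solution, and (\ref{closed}) holds for every rod with finite $\omega_j$.

\begin{thebibliography}{99}
\bibitem{smarr} L.~Smarr, Phys. Rev. Lett. {\bf 30} (1973) 71.
\bibitem{BCH} J.~M.~Bardeen, B.~Carter and S.~W.~Hawking, Commun. Math. Phys. {\bf 31} (1973) 161.
\bibitem{CG19} G.~Cl\'ement and D.~Gal'tsov, Phys. Lett. B {\bf 802} (2020) 135270 [arXiv:1908.10617].
\bibitem{tom} A.~Tomimatsu, Prog. Theor. Phys. {\bf 72} (1984) 73.
\bibitem{CG17} G.~Cl\'ement and D.~Gal'tsov, Phys. Lett. B {\bf 773} (2017) 290 [arXiv:1707.01332].
\bibitem{sugra} D.~Gal'tsov, G.~Cl\'ement and I.~Bogush, arXiv:2111.06111; I.~Bogush, G.~Cl\'ement and D.~Gal'tsov, arXiv:2405.19196.
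\bibitem{struts} C.~Herdeiro, B.~Kleihaus, J.~Kunz and E.~Radu, Phys. Rev. D {\bf 81} (2010) 064013; P.~Krtou\v s and A.~Zelnikov, JHEP {\bf 02} (2020) 164; H.~Garc\'ia-Compe\'an, V.~S.~Manko and C.~J.~Ram\'irez-Valdez, arXiv:2008.01213; R.~Gregory, Z.~L.~Lim and A.~Scoins, arXiv:2012.15561.
\bibitem{nuts} A.~B.~Bordo, F.~Gray, R.~A.~Hennigar and D.~Kubiz\v n\'ak, Phys. Lett. B {\bf 798} (2019) 134972; A.~B.~Bordo, F.~Gray and D.~Kubiz\v n\'ak, JHEP {\bf 05} (2020) 084; G.~Cl\'ement, arXiv:2010.14473.
\bibitem{CG23} G.~Cl\'ement and D.~Gal'tsov, {\em The first law for stationary axisymmetric multi-black hole systems}, arXiv:2307.06282.
\bibitem{HKWX} Q.~Han, M.~Khuri, G.~Weinstein and J.~Xiong, {\em First law of thermodynamics for interacting charged black holes and applications}, arXiv:2611.02663.
\bibitem{var} G.~G.~Varzugin, Theor. Math. Phys. {\bf 111} (1997) 667 [arXiv:gr-qc/0004073]; {\bf 116} (1998) 1024.
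\bibitem{NM} G.~Neugebauer and R.~Meinel, J. Math. Phys. {\bf 44} (2003) 3407.
\bibitem{LT} J.~Lucietti and F.~Tomlinson, arXiv:2008.12761.
\bibitem{VC} G.~G.~Varzugin and A.~S.~Chistyakov, arXiv:gr-qc/0112003.
\bibitem{hennig} J.~Hennig, arXiv:1906.04847; arXiv:2009.03992.
\bibitem{RMM} E.~Ruiz, V.~S.~Manko and J.~Mart\'in, Phys. Rev. D {\bf 51} (1995) 4192.
\bibitem{ADN} L.~Andersson, M.~Dahl and G.~Nilsson, arXiv:2610.41875; arXiv:2611.05333.
\bibitem{aks} S.~Aksteiner, arXiv:2611.03750.
\bibitem{kin} W.~Kinnersley, J. Math. Phys. {\bf 18} (1977) 1529.
\bibitem{harmark} T.~Harmark, Phys. Rev. D {\bf 70} (2004) 124002.
\bibitem{HE} I.~Hauser and F.~J.~Ernst, J. Math. Phys. {\bf 21} (1980) 1418; {\bf 22} (1981) 1051.
\bibitem{alek} G.~A.~Alekseev, JETP Lett. {\bf 32} (1980) 277.
\bibitem{NK} G.~Neugebauer and D.~Kramer, J. Phys. A {\bf 16} (1983) 1927.
\bibitem{heusler} M.~Heusler, Phys. Rev. D {\bf 56} (1997) 961.
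\bibitem{KS} T.~Kailath and A.~H.~Sayed, SIAM Rev. {\bf 37} (1995) 297.
\bibitem{meinel} R.~Meinel, Class. Quantum Grav. {\bf 29} (2012) 035004.
\bibitem{IK} W.~Israel and K.~A.~Khan, Nuovo Cim. {\bf 33} (1964) 331.
\end{thebibliography}
\end{document}
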